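# Conjugator length in Thompson's groups $T$ and $V$ is exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson's group $F$ has quadratic conjugator length function, and for $T$ and $V$ a quadratic lower bound is known. We prove that the conjugator length functions of $T$ and $V$, and of their generalizations $T(p)$ and $V(p)$, are exponential. Both bounds come from counting carets in tree diagrams. In $T(p)$ long conjugators occur only for elements with large period, while in $V(p)$ they also occur for elements whose periodic points are all fixed.

---

Thompson's groups $F\subset T\subset V$ belong to families $F(p)\subset T(p)\subset V(p)$ of finitely presented groups, due to Higman [12] and Brown [7], in which binary trees are replaced by $p$-ary trees. Solutions of the conjugacy problem in these groups go back to Higman. Salazar-Díaz [15] gave a dynamical solution for $V$, and Belk and Matucci [1] treated $F$, $T$ and $V$ together by means of strand diagrams.

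The quantitative form of the conjugacy problem asks how long a shortest conjugator can be, in terms of the lengths of the two elements. Belk and Matucci [2] proved that the answer for $F$ is quadratic. They also proved a quadratic lower bound for $T$ and $V$, leaving open the growth for these two groups. We know of no later improvement. Since $T$ has quadratic Dehn function, by a theorem of Migliorini [14], one might expect it to behave like $F$ here too.

In this paper we show that the growth is exponential, in $T(p)$ and in $V(p)$, for every $p\ge2$. Our starting point is the work of Burillo, Cleary and Stein [8], who showed that word length in $F(p)$ is comparable to the number of carets in the reduced diagram, and used this to control maps which replace carets by fixed arrangements of carets. We build a tree of exponential size whose leaves can be rotated by an element with few carets. Replacing one small arrangement of carets by another throughout the tree gives a second element, just as short and conjugate to the first. Every conjugator must then have a caret at each place where the replacement was made.

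Several ingredients come from earlier work. Short elements of exponentially large order, and exponential upper bounds for periods, are studied by Bishop, Bodart, Issini and Perego [4], and Calegari [10] bounded the denominators of rotation numbers in $T$. Our trees rely on the classical fact that consecutive Fibonacci words almost commute [13, Chapter 2]. The dynamical description in section 3 is a version, with bounds, of Brin's revealing pairs [6], [15]. The components used in section 4 are those of the flow graphs of [5].

Section 1 fixes notation and compares word length with the number of carets. The lower bound is proved in section 2. Section 3 describes the action of a single element on the nodes of the infinite tree, and in section 4 this description is used to shorten an arbitrary conjugator, which gives the upper bound. The last section examines how the length of conjugators depends on periods.

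## 1. The groups $T(p)$ and $V(p)$

Fix $p\ge2$. A *node* is a finite word in the letters $0,\dots,p-1$, and $\mathcal C$ is the Cantor set of infinite words. The *cone* $[u]$ consists of the infinite words beginning with $u$. A node $v$ lies *below* $u$ if $u$ is a prefix of $v$, possibly equal to $v$.

A rooted $p$-tree is specified by the set of nodes which carry a caret, and this can be any set closed under taking prefixes. A finite tree with $n$ carets has $1+(p-1)n$ leaves, whose cones partition $\mathcal C$.

A *tree diagram* consists of two finite trees, the source and the target, with a bijection between their leaves. It represents the homeomorphism of $\mathcal C$ which sends $ux$ to $vx$ whenever the leaf $u$ corresponds to the leaf $v$. These homeomorphisms form the group $V(p)$. Those preserving the lexicographic order form $F(p)$, and those preserving the associated cyclic order form $T(p)$. Intervals for the cyclic order will be called *arcs*. All maps act on the right. See [11] for an introduction to the case $p=2$.

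We say that $g$ is *rigid* at $u$ if there is a node $v$ such that $(ux)g=vx$ for all $x\in\mathcal C$, and we then write $v=u\cdot g$. In that case $g^{-1}$ is rigid at $v$, and $g$ is rigid at every node below $u$, with $(uw)\cdot g=vw$.

The nodes at which $g$ is not rigid are the carets of the source tree of its reduced diagram. We denote their number by $N(g)$, so that $N(g^{-1})=N(g)$. If $g$ is rigid at $u$, then $gh$ is rigid at $u$ exactly when $h$ is rigid at $u\cdot g$. Hence
$$N(gh)\le N(g)+N(h).$$

Any two partitions of a clopen set into cones have a common refinement, and subdividing one cone adds $p-1$ cones. So the number of cones is well defined modulo $p-1$. We call this residue the *type* of the set. It is additive on disjoint unions and invariant under $V(p)$.

The result we need from the literature is the following.

**Theorem 1** (Burillo, Cleary and Stein [8, §2]). *The word length of $f\in F(p)$, with respect to a finite generating set of $F(p)$, is bounded above and below by positive constant multiples of $N(f)$.*

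From now on $G$ is either $T(p)$ or $V(p)$, and $|g|$ is word length for a fixed finite generating set of $G$. The letter $C$ denotes constants depending only on $G$ and this set. For $p=2$ the next estimates are contained in [9] and [3].

**Lemma 2.** *Let $g\in G$.*

1. *$N(g)\le C|g|$.*
2. *Suppose $g$ has a diagram with $n$ carets in each tree, whose source leaves split into at most five intervals, each sent in order onto an interval of target leaves. Then $|g|\le Cn$. In particular $|g|\le CN(g)$ if $G=T(p)$.*
3. *$|g|\le CN(g)^2$.*

*Proof.* Part (1) follows from the subadditivity of $N$.

For (2) we may assume $n\ge1$. In each interval, repeatedly join $p$ consecutive trees under a caret, starting from the single leaves, until at most $p-1$ trees remain. The total number $r$ of trees satisfies $r\le5(p-1)$ and $r\equiv1\pmod{p-1}$, so there is a tree $R$ with $r$ leaves. Attach the $r$ trees to $R$, once in the order of the source and once in the order of the target. This gives a factorization $g=f_1sf_2$, where $f_1,f_2\in F(p)$ have at most $n$ carets and $s\in G$ has a diagram with both trees equal to $R$. There are finitely many possibilities for $s$, so Theorem 1 applies.

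For (3) it remains to consider $G=V(p)$. Write the permutation of the leaves as a product of at most $(p-1)N(g)$ transpositions, and apply (2) to each of them. $\square$

The *conjugator length function* $\mathrm{CL}_G(L)$ is the least integer $M$ with the following property: whenever $g,g'$ are conjugate in $G$ and $|g|+|g'|\le L$, there is $h\in G$ with $h^{-1}gh=g'$ and $|h|\le M$. It is *exponential* if there are constants $1<a\le b$ such that $a^L\le \mathrm{CL}_G(L)\le b^L$ for all large $L$. This does not depend on the generating set.

## 2. Rotations with long conjugators

To bound conjugators from below, we attach to each element a tree which a conjugator must respect wherever it is rigid. Call a node $u$ *crowded* for $g$ if $[u]$ contains two distinct points of one $g$-orbit. The crowded nodes are closed under taking prefixes, so they are the carets of a tree $\Sigma(g)$, possibly infinite.

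**Lemma 3.** *Let $h^{-1}gh=g'$ in $V(p)$, and let $U$ be a finite tree with at least one caret. Suppose that the full subtree of $\Sigma(g)$ hanging from a node equals $U$ for $c$ different nodes, and that this happens for no node of $\Sigma(g')$. Then $N(h)\ge c$.*

*Proof.* The map $h$ sends $g$-orbits to $g'$-orbits. So if $h$ is rigid at $u$, then $uw$ is crowded for $g$ exactly when $(u\cdot h)w$ is crowded for $g'$. Hence $h$ cannot be rigid at any of the $c$ given nodes. $\square$

Let $U$ and $U'$ be the trees with two carets in which the second caret hangs from the leftmost and from the rightmost leaf, respectively. Each has $2p-1$ leaves. Define trees $A_j$ as follows: $A_0$ is a single leaf, $A_1=U$, and $A_{j+1}$ is a caret with the subtrees
$$\underbrace{A_j,\dots,A_j}_{p-1},\ A_{j-1}$$
attached in this order. Define $A'_j$ in the same way, starting from $A'_1=U'$.

For $p=2$ these are Fibonacci trees. In bracket notation,
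$$U=((\bullet\,\bullet)\,\bullet),\qquad U'=(\bullet\,(\bullet\,\bullet)),\qquad A_2=(U\,\bullet),\qquad A_3=((U\,\bullet)\,U),$$
and the numbers of leaves of $A_0,A_1,A_2,\dots$ are $1,3,4,7,11,\dots$

In general $A_j$ and $A'_j$ have the same number $q_j$ of leaves, and
$$q_0=1,\qquad q_1=2p-1,\qquad q_{j+1}=(p-1)q_j+q_{j-1}.$$
In particular $q_j\ge 2^{j/2}$. Consecutive terms are coprime, and every term is congruent to $1$ modulo $p-1$. It follows that $q_{k-1}$ and $q_{k+1}$ are coprime.

For $k\ge1$, let $g_k\in T(p)$ be the element whose source and target are both $A_{k+1}$, and which sends the $i$-th leaf to the $(i+q_{k-1})$-th leaf, modulo $q_{k+1}$. Define $g'_k$ in the same way with $A'_{k+1}$. The element $h_k\in F(p)$ with source $A_{k+1}$ and target $A'_{k+1}$ conjugates $g_k$ to $g'_k$.

These diagrams are exponentially large, but almost all of their carets cancel.

**Proposition 4.** *Both $N(g_k)$ and $N(g'_k)$ are at most $1+(p-1)(k+2)$.*

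*Proof.* We give the argument for $g_k$; the one for $g'_k$ is identical. Consider the order-preserving bijection between the leaves of the two forests
$$A_j,\ A_{j-1}\qquad\text{and}\qquad A_{j-1},\ A_j.$$
We claim that after reduction at most $j+1$ carets remain on each side.

For $j=1$ there are only two carets. For $j\ge2$, set aside the top caret of $A_j$ in both forests. What is left is
$$\underbrace{A_{j-1},\dots,A_{j-1}}_{p-1},\ A_{j-2},\ A_{j-1}
\qquad\text{and}\qquad
\underbrace{A_{j-1},\dots,A_{j-1}}_{p-1},\ A_{j-1},\ A_{j-2}.$$
The first $p-1$ trees cancel completely, and the last two form the pair of forests for $j-1$, with the two sides interchanged. The claim follows by induction.

Let $s$ be the element with one caret which moves each leaf one place forward cyclically. It takes $A_{k+1}$ to the tree $B$ whose subtrees at the root are $A_{k-1},A_k,\dots,A_k$, and it increases the number of each leaf by $q_{k-1}$, modulo $q_{k+1}$. So $g_k=sf$, where $f\in F(p)$ has source $B$ and target $A_{k+1}$.

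Now $f$ is a product of $p-1$ elements of $F(p)$, each passing from one tree to the next by interchanging $A_{k-1}$ with an adjacent copy of $A_k$ under the root. By the claim, each of these has at most $k+2$ carets. $\square$

**Theorem 5.** *The elements $g_k$ and $g'_k$ are conjugate in $T(p)$ and have length at most $Ck$ in $G$. Every $h\in V(p)$ with $h^{-1}g_kh=g'_k$ satisfies*
$$N(h)\ \ge\ \frac{q_{k+1}}{2p}\ \ge\ \frac{2^{k/2}}{2p}.$$

*Proof.* The bound on the lengths follows from Proposition 4 and Lemma 2(2).

Since $q_{k-1}$ and $q_{k+1}$ are coprime, $g_k$ permutes the leaves of $A_{k+1}$ in a single cycle. Each orbit therefore meets the cone of each leaf exactly once, and $\Sigma(g_k)=A_{k+1}$. Likewise $\Sigma(g'_k)=A'_{k+1}$.

A full subtree of $A'_{k+1}$ is a leaf, a single caret, or one of the $A'_j$. The only one with $2p-1$ leaves is $U'$, so $U$ does not occur.

The number $c_j$ of copies of $A_1=U$ used in building $A_j$ satisfies the same recurrence as $q_j$, with $c_1=1$ and $c_2=p-1$. The inequality $q_j\le2p\,c_j$ holds for $j=1,2$, and hence for all $j\ge1$. Lemma 3 completes the proof. $\square$

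## 3. Trajectories of nodes

Fix $g\in V(p)$ and put $n=N(g)$. Draw an arrow $u\to u\cdot g$ whenever $g$ is rigid at $u$. Each node has at most one outgoing and at most one incoming arrow, and exactly $n$ nodes have no outgoing arrow. We write $u\to^k v$ for a path of $k$ arrows. We will often use the fact that
$$u\to^k v\quad\text{implies}\quad uw\to^k vw. \tag{1}$$

The components of this graph will be called *trajectories*. A node is *cyclic* if its trajectory is a cycle, and *mortal* if its trajectory is a finite path, possibly a single node. Every other node is *forward*, *backward* or both, according to the directions in which its trajectory is infinite.

**Lemma 6.** *The mortal nodes are the carets of a finite tree with at most $p^n$ leaves.*

*Proof.* If arrows can be followed forever in some direction from $u$, then by (1) the same is true for every node below $u$. So the mortal nodes are closed under taking prefixes.

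Suppose that $u$ and $uw$ lie on the same trajectory, with $w$ nonempty. If $u\to^k uw$, then (1) gives $uw\to^k uww\to^k\cdots$. If $uw\to^k u$, the same argument applies in the opposite direction. In both cases the trajectory is infinite.

Hence the prefixes of a mortal node lie on distinct finite paths. There are at most $n$ finite paths, since each ends at a node without an outgoing arrow. So mortal nodes have length less than $n$. $\square$

Let $\Lambda$ be the set of leaves of this tree, and let $m(g)=|\Lambda|$. In this section and the next, a *leaf of $g$* means an element of $\Lambda$. No leaf is mortal, but all of its proper prefixes are. Note that $g$ and $g^{-1}$ have the same leaves.

**Lemma 7.** *Let $\ell$ be a leaf with $\ell\to v$. Then $v=\ell_1w$ for a leaf $\ell_1$. If $\ell$ is cyclic, then $w$ is empty and $\ell_1$ is cyclic. If $\ell$ is forward, then so is $\ell_1$.*

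*Proof.* The node $v$ is not mortal, so it lies below a leaf $\ell_1$. If $w$ is empty, then $\ell$ and $\ell_1$ have the same trajectory and there is nothing more to prove.

Suppose $w$ is nonempty. An arrow $u\to\ell_1$ would give $uw\to v$, so that $uw=\ell$. Then $u$ would be mortal, although it lies on the trajectory of $\ell_1$. So $\ell_1$ has no incoming arrow, and must be forward. By (1) the trajectory of $v$ is then infinite, so $\ell$ is not cyclic. $\square$

Let $P$, $W^+$ and $W^-$ be the unions of the cones of the cyclic, forward and backward leaves, respectively. By Lemma 7, $g$ permutes the cyclic leaves. So $P$ and its complement $W=W^+\cup W^-$ are invariant, and every point of $P$ is periodic.

Lemma 7 also defines a map $\sigma:\ell\mapsto\ell_1$ on the forward leaves. Call a forward leaf *terminal* if it is periodic under $\sigma$, and let $Z$ be the union of the cones of the terminal leaves. The map $\sigma$ permutes the terminal leaves.

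If $\ell$ is terminal, with period $k$ under $\sigma$, then $k\le m(g)$ and
$$\ell\to^k\ell w$$
for some word $w$, which is nonempty because $\ell$ is not cyclic. The point $\ell www\cdots$ has period exactly $k$ under $g$, and we call it an *attractor*. The attractors form a finite invariant set. The attractors of $g^{-1}$ are the *repellers* of $g$. The remaining points of $W$ will be called *wandering*.

For $x\in W$, define the entry and exit times
$$\tau(x)=\inf\{i\in\mathbb Z: xg^i\in W^+\},\qquad 
\bar\tau(x)=\sup\{i\in\mathbb Z: xg^i\in W^-\}.$$
Both decrease by one when $x$ is replaced by $xg$. Replacing $g$ by $g^{-1}$ turns $\tau$ into $-\bar\tau$.

**Proposition 8.** *Let $m\ge m(g)$.*

1. *$W^+g\subset W^+$, $\ W^+g^m\subset Z$, and $Z\cap W^-=\emptyset$.*
2. *Let $\ell$, $k$ and $w$ be as above. If $j\ge0$ and $x\in[\ell w^j]\setminus[\ell w^{j+1}]$, then*
$$jk\le-\tau(x)<jk+2m.$$
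3. *If $x$ is wandering, then $\tau(x)$ and $\bar\tau(x)$ are finite and differ by at most $m$. The orbit of $x$ converges to the orbit of an attractor in forward time, and to the orbit of a repeller in backward time.*

*Proof.* (1) The first two inclusions follow from the definition of $\sigma$. Suppose that a terminal leaf $\ell$ is also backward, so that $u\to^k\ell$ for some $u$. Then $uw\to^k\ell w$, which forces $uw=\ell$. So $u$ is mortal, although it lies on the trajectory of $\ell$. This is a contradiction.

(2) The point $y=xg^{-jk}$ lies in $[\ell]\setminus[\ell w]$, and it suffices to prove that $-2m<\tau(y)\le0$. The second inequality is clear. If $yg^{-2m}\in W^+$, then $yg^{-k}\in Z$, since $k\le m$. As $\sigma$ permutes the terminal leaves and $\sigma^k(\ell)=\ell$, it follows that $yg^{-k}\in[\ell]$. Then $y\in[\ell w]$, a contradiction.

(3) An orbit which meets $W^+$ enters $Z$, and then converges to the orbit of an attractor. By (2), $\tau(x)=-\infty$ only if $x$ is itself an attractor. Symmetrically, $\bar\tau(x)=+\infty$ only if $x$ is a repeller. Since $W=W^+\cup W^-$, both times are finite for a wandering point, and $\bar\tau(x)\ge\tau(x)-1$. Part (1) gives $\bar\tau(x)<\tau(x)+m$. $\square$

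In particular, wandering points are not periodic, and they are dense in $W$. Thus $P$ is the interior of the set of periodic points, while the attractors and repellers are the forward and backward limit points of the nonperiodic orbits. So all of these sets are respected by conjugation, although $W^\pm$ and the two times need not be.

## 4. Shortening a conjugator

A conjugator between $g$ and $g'$ may carry unnecessary carets for two reasons. It may shift wandering orbits by a large amount of time, and it may be needlessly complicated on $P$. We remove both defects.

**Theorem 9.** *Let $g,g'$ be conjugate in $G$. Suppose that $N(g),N(g')\le n$ and $m(g),m(g')\le m$, with $n\ge1$. Then there is $h\in G$ with $h^{-1}gh=g'$ and*
$$N(h)\le46\,m^2n.$$

*Proof.* Objects associated with $g'$ will carry a prime. Start with any $h\in G$ such that $gh=hg'$. For a wandering point $x$ of $g$, put
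$$\theta(x)=\tau'(xh)-\tau(x),\qquad \bar\theta(x)=\bar\tau'(xh)-\bar\tau(x).$$
These functions are constant on orbits, and $|\theta-\bar\theta|\le2m$ by Proposition 8(3). If $W$ is empty, go directly to Step 4.

*Step 1: the function $\theta$ varies by at most $9m$ on the wandering orbits converging to a given attracting or repelling orbit.*

Let $a=\ell ww\cdots$ be an attractor of period $k$. Then $ah=\ell'w'w'\cdots$ is an attractor of $g'$ with the same period. Choose $j$ so large that $h$ is rigid at $\ell w^j$, with image below $\ell'$. This image is a prefix of $ah$, so for some $j'\ge0$ we have
$$[\ell'w'^{\,j'+1}]\subset[\ell w^j]h\subset[\ell'w'^{\,j'}].$$
Applying $g'^{\,ik}$, we get, for all $i\ge0$,
$$[\ell'w'^{\,j'+i+1}]\subset[\ell w^{j+i}]h\subset[\ell'w'^{\,j'+i}].$$

A wandering orbit converging to the orbit of $a$ contains a point $x\in[\ell w^{j+i}]\setminus[\ell w^{j+i+1}]$ for some $i\ge0$. Then
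$$xh\in[\ell'w'^{\,j'+i}]\setminus[\ell'w'^{\,j'+i+2}].$$
Proposition 8(2), applied to $g$ and to $g'$, gives
$$(j-j')k-3m<\theta(x)<(j-j')k+2m.$$
So $\theta$ varies by less than $5m$ on these orbits. The same argument for the inverses shows that $\bar\theta$ varies by less than $5m$ on the orbits coming from a given repelling orbit. There $\theta$ varies by at most $9m$.

*Step 2: we may assume that $|\theta|,|\bar\theta|\le21m^2$.*

Form a graph whose vertices are the attracting and repelling orbits of $g$, joining two of them when some wandering orbit goes from one to the other. It has at most $2m$ vertices, and none is isolated.

For a component of this graph, let $X$ consist of its periodic orbits together with the wandering orbits converging to them. The points near an attractor or a repeller converge to its orbit, in the appropriate direction. So $X$ is open, as well as invariant. The finitely many sets $X$ partition $W$, so they are clopen.

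By Step 1, $\theta$ varies by at most $18m^2$ on $X$. Choose an attractor $a\in X$. Its period is at most $m$, so some multiple $t$ of the period is within $m$ of a value of $\theta$ on $X$. Let $e$ be equal to $g^t$ on $X$ and to the identity elsewhere. Then $e$ belongs to $V(p)$ and commutes with $g$.

If $G=T(p)$, then $e\in T(p)$ too. This is clear when $X=\mathcal C$. Otherwise $g^t$ permutes the finitely many maximal arcs of $X$, preserving their cyclic order. It fixes $a$, so it maps each of these arcs to itself, in order.

Replacing $h$ by $eh$ subtracts $t$ from $\theta$ on $X$ and changes nothing elsewhere. After doing this for every component, we have $|\theta|\le19m^2$, and hence $|\bar\theta|\le21m^2$.

*Step 3: with $K=22m^2$, the map $h$ fails to be rigid at no more than $2Kn$ nodes below forward or backward leaves of $g$.*

Let $\ell$ be a forward leaf, and put $u_i=\ell\cdot g^i$. If $i\ge K$ and $x\in[u_i]$ is wandering, then $\tau(x)\le-K$. So $\tau'(xh)\le-m$, and $xh\in Z'$ by Proposition 8(1). Wandering points are dense, so
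$$[u_i]h\subset Z'\qquad\text{for all } i\ge K. \tag{2}$$

We claim that for every $i\ge K$, the map $h$ is rigid at $u_i$, with image below a terminal leaf of $g'$. The nodes $u_i$ are distinct. So for large $i$ the map $h$ is rigid at $u_i$ and the image is not mortal for $g'$. The claim then follows from (2).

Now suppose that the claim holds for $i+1$, where $i\ge K$. Say $v=u_{i+1}\cdot h$ lies below the terminal leaf $\ell'_1$. Let $\ell'_0$ be the terminal leaf with $\sigma'(\ell'_0)=\ell'_1$. The set $[u_i]h$ lies in $Z'$, and $g'$ maps it onto $[v]$. Since $\sigma'$ permutes the terminal leaves, it lies in $[\ell'_0]$. Therefore $v$ lies below $\ell'_0\cdot g'$, and $g'^{-1}$ is rigid at $v$, with image below $\ell'_0$. The identity $h=ghg'^{-1}$ gives the claim for $i$, and descending induction proves it for all $i\ge K$.

It follows that $g^Kh$ is rigid at every node $u$ below a forward leaf. Since $h=(g^Kh)g'^{-K}$, the map $h$ fails to be rigid at such a node $u$ only if $g'^{-K}$ fails to be rigid at $u\cdot g^Kh$. This happens for at most $N(g'^{-K})\le Kn$ nodes. The backward leaves are treated in the same way, using the inverses and the bound on $\bar\theta$.

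*Step 4: we can redefine $h$ on $P$ so that it fails to be rigid at no more than $m$ nodes below cyclic leaves.*

We first construct a finite collection of triples $(D,D',k)$ with the following properties:

- $D$ and $D'$ are nonempty unions of cones of cyclic leaves of $g$ and $g'$, and they have the same type;
- $g^k$ is the identity on $D$, and $g'^k$ is the identity on $D'$;
- the sets $Dg^i$, for all triples and $0\le i<k$, partition $P$, and the sets $D'g'^i$ partition $P'$.

*Case 1: $G=V(p)$.* For each period $k$ occurring in $P$, choose one leaf from every cycle of leaves of length $k$, and let $D$ be the union of their cones. The same periods occur in $P'$, and we define $D'$ likewise. Both $Dh$ and $D'$ meet each orbit of length $k$ in $P'$ exactly once. So $Dh$ is the disjoint union of the clopen sets $Dh\cap D'g'^i$, for $0\le i<k$, and their translates by $g'^{-i}$ partition $D'$. Hence $D$ and $D'$ have the same type.

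*Case 2: $G=T(p)$ and $W\neq\emptyset$.* The element $g$ permutes the maximal arcs of $P$. Choose one arc $D$ from each orbit, let $k$ be the length of that orbit, and let $D'=Dh$, which is a maximal arc of $P'$. The map $g^k$ permutes the leaves in $D$ while preserving their order along the arc, so it is the identity on $D$. The same holds for $g'^k$ on $D'$.

*Case 3: $G=T(p)$ and $W=\emptyset$.* Here $g$ and $g'$ rotate their leaves and have the same order $k$. Write $m(g)=kd$ and $m(g')=kd'$. Let $D$ and $D'$ be the unions of the first $d$ and $d'$ cones. Since $kd\equiv1\equiv kd'\pmod{p-1}$, they have the same type.

In all three cases, let $d$ and $d'$ be the numbers of leaves in $D$ and $D'$. Add $|d-d'|/(p-1)$ carets on the side with fewer leaves, and match the resulting cones bijectively. In Cases 2 and 3, match them in order along the arcs. This defines $f:D\to D'$. Redefine $h$ to be $g^{-i}fg'^i$ on $Dg^i$, for $0\le i<k$. The new map belongs to $V(p)$ and still satisfies $gh=hg'$.

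In Case 2 it sends each maximal arc of $P$, in order, onto the same arc as before. In Case 3 the arcs $Dg^i$ have the same cyclic order as the points $xg^i$ of any orbit, and similarly for $g'$. These two cyclic orders agree, because $g$ and $g'$ are conjugate in $T(p)$. So in both cases the new map belongs to $T(p)$.

The powers of $g$ and $g'$ are rigid at their cyclic leaves. So below the leaves of each $Dg^i$ there are at most $d'$ nodes at which $h$ is not rigid. The total is at most $\sum kd'\le m$.

Finally, every node is either mortal for $g$ or lies below a leaf of $g$, and there are fewer than $m$ mortal nodes. Therefore
$$N(h)\le m+2Kn+m\le46\,m^2n.\qquad\square$$

We can now prove the main result.

**Theorem 10.** *For every $p\ge2$, the conjugator length functions of $T(p)$ and $V(p)$ are exponential. In particular this holds for Thompson's groups $T$ and $V$.*

*Proof.* Given a large $L$, Theorem 5 provides a conjugate pair $g_k,g'_k$ of total length at most $L$, with $k\ge L/C$. By Lemma 2(1), every conjugator has length at least $2^{k/2}/C$.

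Conversely, let $g,g'$ be conjugate with $|g|+|g'|\le L$. By Lemmas 2(1) and 6, Theorem 9 applies with some $n\le CL$ and with $m=p^n$. It gives a conjugator with at most $46\,np^{2n}$ carets. By Lemma 2(3), its length is at most $Cn^2p^{4n}$. $\square$

## 5. The role of the periods

The elements of section 2 have exponentially large period. In $T(p)$ this cannot be avoided. Recall from section 3 that every element has a periodic point in $\mathcal C$.

**Theorem 11.** *Let $g,g'$ be conjugate in $T(p)$, with $|g|+|g'|\le L$. If $g$ has a point of period $q$, then there is a conjugator in $T(p)$ of length at most $Cq^4L^5$.*

*Proof.* Put $n=N(g)$, which we may assume is positive. We will show that $m(g)\le Cq^2n^2$. The same bound applies to $g'$, and the result then follows from Theorem 9 and Lemma 2.

Let $S$ be the source tree of the reduced diagram of $g$, and let $r=1+(p-1)n$ be its number of leaves. Consider a finite trajectory $u_0\to\dots\to u_s$. For $i<s$, the node $u_i$ lies below a leaf of $S$. Call an index $i<s-q$ a *change* if $u_i$ and $u_{i+q}$ lie below different leaves of $S$.

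Cut the cyclic order at a fixed point of $g^q$. This gives a linear order preserved by $g^q$, in which the cones of the leaves of $S$ form at most $r+1$ intervals. For $x\in[u_0]$, each sequence $xg^i,xg^{i+q},xg^{i+2q},\dots$ is monotone. So there are at most $r$ changes in each residue class modulo $q$, and at most $qr$ in total.

Suppose that $q$ consecutive indices $i,\dots,i+q-1$, all less than $s-q$, include no change. For $i\le j\le i+q$, let $v_j$ be the longest common prefix of $u_j$ and $u_{j+q}$. If $j<i+q$, then $v_j$ lies below a leaf of $S$, so $v_j\to v_{j+1}$. Thus
$$v_i\to^q v_{i+q}.$$
Both nodes are prefixes of $u_{i+q}$, so they are equal or one lies below the other. As in the proof of Lemma 6, $v_i$ is not mortal. But it is a prefix of the mortal node $u_i$, a contradiction.

Therefore $s-q<q(qr+1)$, and the trajectory has at most $q^2r+2q$ nodes. There are at most $n$ finite trajectories, which gives the bound on $m(g)$. $\square$

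The pairs of Theorem 5 have length $O(\log q)$ and need conjugators of length at least $q/C$. So the power of $q$ in Theorem 11 cannot be removed. In $V(p)$, on the other hand, a long cycle can be inserted into a wandering orbit, and the periods give no control.

**Theorem 12.** *For every $k\ge1$ there are conjugate elements of $V(p)$, of infinite order and of length at most $Ck$, whose periodic points are all fixed, and for which every conjugator has length at least $2^{k/2}/C$.*

*Proof.* The element of $F(p)$ with source $U$ and target $U'$ has two fixed points, namely the first and last points of $\mathcal C$. Consider the nodes which are not prefixes of these points, but whose parents are. Their cones partition the rest of $\mathcal C$, and they form $p-1$ trajectories, infinite in both directions. Let $z$ act as this element inside the cone $[0]$, and as the identity elsewhere.

Let $\hat g_k$ act as $g_k$ inside $[1]$, and as the identity elsewhere. Let $\ell$ be the first leaf of $A_{k+1}$, and let $t$ interchange the cones $[001]$ and $[1\ell]$ by prefix replacement. Put
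$$y=z\,t\,\hat g_k,$$
and define $y'$ in the same way from $g'_k$ and $A'_{k+1}$.

The word $\ell$ has length at most $k+2$. So $|y|,|y'|\le Ck$, by Proposition 4 and Lemma 2(2). The element acting as $h_k$ inside $[1]$ and trivially elsewhere conjugates $y$ to $y'$.

Under $y$, the $z$-trajectory of the node $001$ is diverted just before it reaches $001$. It runs once through all the leaves of the copy of $A_{k+1}$ at the node $1$, and then continues from $001$ as before. So $y$ has infinite order, and its periodic points are fixed.

The tree $\Sigma(y)$ consists of the root caret, two infinite rays of carets below the node $0$, and a copy of $A_{k+1}$ at the node $1$. The same description holds for $\Sigma(y')$, with $A'_{k+1}$ in place of $A_{k+1}$. Thus $U$ occurs at least $2^{k/2}/2p$ times as a full subtree of $\Sigma(y)$, and never in $\Sigma(y')$. The result follows from Lemmas 3 and 2(1). $\square$

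## References

1. J. Belk and F. Matucci, *Conjugacy and dynamics in Thompson's groups*, Geom. Dedicata 169 (2014), 239–261.
2. J. Belk and F. Matucci, *Conjugator length in Thompson's groups*, Bull. London Math. Soc. 55 (2023), 793–810.
3. J.-C. Birget, *The groups of Richard Thompson and complexity*, Internat. J. Algebra Comput. 14 (2004), 569–626.
4. A. Bishop, C. Bodart, L. Issini and D. Perego, *Period growth and co-context-free groups*, arXiv:2601.13058.
5. C. Bleak, H. Bowman, A. Gordon Lynch, G. Graham, J. Hughes, F. Matucci and E. Sapir, *Centralizers in the R. Thompson group $V_n$*, Groups Geom. Dyn. 7 (2013), 821–865.
6. M. G. Brin, *Higher dimensional Thompson groups*, Geom. Dedicata 108 (2004), 163–192.
7. K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.
8. J. Burillo, S. Cleary and M. I. Stein, *Metrics and embeddings of generalizations of Thompson's group $F$*, Trans. Amer. Math. Soc. 353 (2001), 1677–1689.
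9. J. Burillo, S. Cleary, M. Stein and J. Taback, *Combinatorial and metric properties of Thompson's group $T$*, Trans. Amer. Math. Soc. 361 (2009), 631–652.
10. D. Calegari, *Denominator bounds in Thompson-like groups and flows*, Groups Geom. Dyn. 1 (2007), 101–109.
11. J. W. Cannon, W. J. Floyd and W. R. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996), 215–256.
12. G. Higman, *Finitely presented infinite simple groups*, Notes on Pure Mathematics 8, Australian National University, 1974.
13. M. Lothaire, *Algebraic combinatorics on words*, Cambridge University Press, 2002.
14. M. Migliorini, *Thompson's group $T$ has quadratic Dehn function*, arXiv:2410.23088.
15. O. P. Salazar-Díaz, *Thompson's group $V$ from a dynamical viewpoint*, Internat. J. Algebra Comput. 20 (2010), 39–70.
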